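\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{^{\mathrm{T}}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\begin{center}
{\Large\bf The Limits of Outlyingness for Multivariate\\ Functional Data Classification}
\vskip 8mm
Claude. Autonomous unpublished manuscript
\vskip 8mm
{\large\bf Abstract}
\end{center}

Depth-based classifiers measure how outlying a curve is in each class and then compare the results. We determine how well this can be done with any notion of outlyingness whatsoever. For two Gaussian classes with a common covariance, $d$ informative scores and $n$ training curves per class, the best possible worst-case excess risk is of order $\min(1,d^2/n)$, whereas Fisher's discriminant achieves $d/n$. When $d\ll n\ll d^2$, we find the minimax risk exactly. It is attained by the Euclidean distance to the class mean, and neither an outlyingness matrix nor a polynomial depth-depth classifier can improve on it. When the classes differ by one localized shape, the gap in sample size is exponential, and we find the sharp threshold for perfect classification. For rough discriminant functions, the minimax rate in infinite dimensions is polynomially slower than that of linear discriminant analysis. The proofs rest on a dimension-free bound for the sensitivity of the distribution function of an arbitrary statistic.

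\section{Introduction}

Gestures, speech and medical signals are recorded as curves with one or more components, and a common task is to assign a new curve to one of several labeled groups. The groups often differ in fine details of shape. Such details can permit nearly perfect classification (Delaigle and Hall (2012)), provided that the classifier can use many features of a curve at once.

Statistical depth offers a general approach. The maximum depth classifier assigns an observation to the group in which it is deepest, or least outlying (Ghosh and Chaudhuri (2005)). Functional versions were developed by L\'opez-Pintado and Romo (2006), Cuevas et al.\ (2007), Sguera et al.\ (2014), and Hubert et al.\ (2017). The depth-depth (DD) classifier of Li et al.\ (2012) learns a separating curve in the plot of the two depths. Lange et al.\ (2014) and Cuesta-Albertos et al.\ (2017) extended it. Dai and Genton (2018) observed that conventional functional depths describe shape poorly. They introduced an outlyingness matrix, obtained better classification rates with it, and proposed weighting the time points as a further improvement.

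This literature has looked for better and better notions of outlyingness, and it is natural to ask how good the best one can be. The available theory treats particular depths. In fixed dimension, several depths give the Bayes risk in the limit for elliptical classes that differ by a shift (Ghosh and Chaudhuri (2005)). In infinite dimensions, several depths degenerate (Dutta et al.\ (2011) and Chakraborty and Chaudhuri (2014)). It is also classical that the plug-in quadratic discriminant, which estimates one covariance per class, needs far more data than the linear one (Marks and Dunn (1974), Raudys and Young (2004), and Yang and Cheng (2018)). None of these results excludes a better score.

Classifiers that score each class separately have also been studied in machine learning, where they are called generative or marginal (Goldberg (2006) and Zheng et al.\ (2018)). Ng and Jordan (2002) compared one such method with its discriminative counterpart. The closest result to ours is due to Long et al.\ (2007), who constructed a learning problem that a discriminative algorithm can solve and no generative algorithm can. We know of no minimax theory for such classifiers in a standard statistical model.

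We give such a theory for Gaussian classes with a common covariance, the basic case in which maximum depth is known to be Bayes optimal. Our lower bounds hold for all measurable scores. They show that a classifier based on outlyingness needs about $d^2$ curves to use $d$ features optimally, although $d$ curves suffice when the groups are analyzed together. With $d\ll n\ll d^2$ curves, the best such classifier, in the minimax sense, ignores the covariance altogether. The loss is thus caused by treating the groups separately, and no new definition of depth can remove it.

Section 2 defines the classifiers, states the two main theorems, and presents the inequality behind them. Section 3 treats localized shape differences and infinitely many scores. Section 4 discusses the scope of the results. All proofs are in the Supplementary Material that follows it.

\section{Outlyingness Rules and Their Limits}

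\subsection{Classification Model}

Let $\mathbf X$ be a $p$-variate curve on a compact interval. Fix a reference covariance operator, such as that of Brownian motion, with eigenvalues $\lambda_j>0$ and eigenfunctions $\psi_j$. We represent $\mathbf X$ by its standardized scores $\langle\mathbf X,\psi_j\rangle/\sqrt{\lambda_j}$ and collect the first $d$ of them in $x\in\R^d$. The label $Y$ is uniform on $\{0,1\}$, and
$$x\mid Y=k\ \sim\ N(\mu_k,\Sigma),\qquad k=0,1.$$
Until Section 3.2, the remaining scores are standard normal and independent of each other and of $(x,Y)$. The same model covers curves observed on a grid, with $d$ equal to $p$ times the number of time points.

We observe independent training samples $T_0$ and $T_1$, each with $n$ curves from its class. Write $\theta=(\mu_0,\mu_1,\Sigma)$, $\delta=\mu_1-\mu_0$ and $\Delta_\theta^2=\delta\T\Sigma^{-1}\delta$. The risk $R(\hat C,\theta)$ of a classifier $\hat C$ is its probability of error, averaged over the training data. The Bayes risk is $\Phi(-\Delta_\theta/2)$, and the excess risk is $\mathcal E(\hat C,\theta)=R(\hat C,\theta)-\Phi(-\Delta_\theta/2)$. For $\kappa>1$ and $\Delta>0$, let
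$$\Theta_d(\kappa,\Delta)=\left\{\theta:\ \kappa^{-1/2}I\preceq\Sigma\preceq\kappa^{1/2}I,\ \ \Delta\le\Delta_\theta\le2\Delta\right\}.$$
Thus $\kappa$ bounds the condition number of the covariance relative to the reference. Lower bounds for this model also hold in every larger one.

\subsection{Outlyingness Rules}

Let $\omega$ denote auxiliary randomness that is independent of $(x,Y,T_0,T_1)$ and whose law does not depend on $\theta$. It may contain random projections and random subsets. We also put into $\omega$ the scores beyond the $d$th of all curves, so that functions of whole curves are covered.

\begin{defn}{\rm(\textbf{Outlyingness Rule}):}
Let $O_k=O_k(x,T_k,\omega)$, $k=0,1$, be any measurable real functions. The outlyingness rule assigns $x$ to the class with the smaller $O_k$. Ties are broken by a coin contained in $\omega$.
\end{defn}

No invariance, continuity or computability is required. The two functions may differ, and they may be designed with knowledge of $n$, $d$, $\kappa$ and $\Delta$. All maximum depth classifiers are outlyingness rules. So are both classifiers of Dai and Genton (2018), with any weight function computed within a class.

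The second definition allows several measures of outlyingness, combined in a way that is learned from both classes. Recall that a set is semialgebraic if it is a finite Boolean combination of sets defined by polynomial inequalities.

\begin{defn}{\rm(\textbf{Outlyingness-Plot Rule}):}
Fix integers $q,r$ and a semialgebraic set $\mathcal S\subset\R^{2q+r}$. Let $O_k(x,T_k,\omega)\in\R^q$ be any measurable functions, and let $\hat\gamma\in\R^r$ be any measurable function of $(T_0,T_1,\omega,\theta)$. The plot rule of type $\mathcal S$ assigns $x$ to class 1 if and only if $(O_0,O_1,\hat\gamma)\in\mathcal S$.
\end{defn}

The dependence on $\theta$ permits tuning by an oracle. Outlyingness rules are plot rules. Other examples are DD classifiers with polynomial separators of bounded degree, polynomial classifiers of bounded degree applied to two $p\times p$ outlyingness matrices, and the choice among a fixed number of depths by cross-validation.

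\subsection{Minimax Risks}

\begin{thm}{\rm(\textbf{Quadratic Cost of Outlyingness}):}
Fix $\kappa>1$ and $\Delta>0$. There are constants $c,C>0$ such that, for all $d\ge4$ and $n\ge1$,
$$c\min\left(1,\frac{d^2}{n}\right)\le\inf_{\hat C}\sup_{\theta\in\Theta_d(\kappa,\Delta)}\mathcal E(\hat C,\theta)\le C\min\left(1,\frac{d^2}{n}\right),$$
where the infimum is over all outlyingness rules. The upper bound is attained by the sample Mahalanobis distance to each class. Fisher's linear discriminant has excess risk at most $Cd/n$ on $\Theta_d(\kappa,\Delta)$.
\end{thm}

The upper bounds are of a classical kind, and the new statement is the lower bound. Below the threshold $d^2$, the risk can be found exactly, even for plot rules.

\begin{thm}{\rm(\textbf{Exact Limit of Outlyingness}):}
Fix $\kappa>1$, $\Delta>0$ and $\mathcal S$. If $d\to\infty$ and $n/d^2\to0$, then
$$\liminf\ \inf_{\hat C}\sup_{\theta\in\Theta_d(\kappa,\Delta)}R(\hat C,\theta)\ \ge\ \Phi\left(-\frac{\Delta\sqrt\kappa}{1+\kappa}\right),$$
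where the infimum is over all plot rules of type $\mathcal S$. If also $n/d\to\infty$, the worst-case risk of the outlyingness rule $O_k=|x-\bar x_k|$ converges to this value. Here $\bar x_k$ is the sample mean of class $k$ and $|\cdot|$ is the Euclidean norm.
\end{thm}

Bickel and Levina (2004) obtained this expression, from the Kantorovich inequality, as a worst-case bound for a rule that ignores correlations. Theorem 2 shows that it is the minimax risk of the whole family of depth-based rules when $d\ll n\ll d^2$. In this range Fisher's discriminant already attains the Bayes risk.

For $\Delta=4$ and $\kappa=100$, the limiting worst-case error is $2.3\%$ for Fisher's discriminant and $34.6\%$ for the best depth-based rule. As $\kappa\to\infty$, the bound tends to $1/2$. With an unrestricted covariance, therefore, no plot rule beats a coin toss in the worst case when $n=o(d^2)$, however large the fixed separation $\Delta$ is.

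\subsection{Sensitivity of an Outlyingness}

Let $T=(X_1,\dots,X_n)$ be a sample from $N(\mu,\Sigma)$. A \emph{direction} is a pair $\xi=(u,H)$ of a vector and a symmetric matrix, viewed as a perturbation of $(\mu,\Sigma)$. Let $S(\xi)$ be the derivative of the log-likelihood of $T$ along $\xi$. It has mean zero and variance $n\|\xi\|^2$, where
$$\|\xi\|^2=u\T\Sigma^{-1}u+\tfrac12\|\Sigma^{-1/2}H\Sigma^{-1/2}\|_F^2 .$$
We write $\langle\cdot,\cdot\rangle$ for the associated inner product. For a family $\mathcal A$ of events concerning $T$, define its \emph{sensitivity} by
$$g_{\mathcal A}(\mu,\Sigma;\xi)=\sup_{A\in\mathcal A}\left|\E\{\ind_AS(\xi)\}\right|.$$
Along a smooth path of parameters, the probability of every $A\in\mathcal A$ changes by at most
\begin{equation}\label{path}
\int g_{\mathcal A}\{\mu^s,\Sigma^s;(\dot\mu^s,\dot\Sigma^s)\}\,{\rm d}s .
\end{equation}

\begin{lem}{\rm(\textbf{Sensitivity in a Random Direction}):}
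Fix $(\mu,\Sigma)$ and $\mathcal A$, and let $\xi$ be a random direction.
\begin{itemize}
\item[\rm(i)] Suppose $\mathcal A$ consists of the events $\{O\le\tau\}$ and $\{O<\tau\}$, $\tau\in\R$, for a real statistic $O(T)$. If $\E\langle\xi,\zeta\rangle^2\le\sigma^2\|\zeta\|^2$ for every direction $\zeta$, then $\E\,g_{\mathcal A}(\mu,\Sigma;\xi)^2\le256\,n\sigma^2$.
\item[\rm(ii)] Suppose $\mathcal A$ has Vapnik--Chervonenkis (VC) dimension at most $V\ge1$. Let $\xi=Lv$, where $v$ is uniform on the unit sphere of $\R^m$ and $L$ is linear with operator norm at most $b$. Then $\E\,g_{\mathcal A}(\mu,\Sigma;\xi)\le Cb\sqrt{nV/m}$ for an absolute constant $C$.
\end{itemize}
\end{lem}

Lemma 1 is related to the bounds on the Fisher information of quantized data in Han et al.\ (2018) and Barnes et al.\ (2020). Here the statistic is not quantized and may encode the whole sample. What limits it is the way in which it is used, namely by comparison with another number.

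The lemma explains the order $d^2$. The Bayes decision at $x$ can be reversed by changing $\Sigma$ by about $d^{-1/2}$ in Frobenius norm, in a direction determined by $x$ and $\delta$. A sample of size $n\gg d$ detects this change once the direction is known. However, $\delta$ cannot be seen from within one class. The direction is effectively random among $d$ possibilities, and Lemma 1 gains a second factor $d^{-1/2}$. The distribution function of the outlyingness therefore moves by only about $\sqrt n/d$.

\section{Functional Data Settings}

\subsection{Localized Shape Differences}

Suppose that $\Sigma=I$ is known, that $\mu_0$ is arbitrary, and that $\delta=\Delta e_J$ for an unknown coordinate vector $e_J$. Call this parameter set $\Xi_d(\Delta)$. It describes classes that differ by one of $d$ orthogonal shapes. For example, let the noise be Brownian motion on $[0,1]$, and let the mean curves differ by a tent of height $\Delta/(2\sqrt d)$ on one of $d$ equal subintervals.

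\begin{thm}{\rm(\textbf{Threshold for a Localized Shape}):}
For every outlyingness rule and every $t\ge\Delta$,
\begin{equation}\label{local}
\sup_{\theta\in\Xi_d(\Delta)}R(\hat C,\theta)\ge\frac12-\Phi(\Delta-t)-16\,\Delta\,e^{t^2/4}\sqrt{n/d}.
\end{equation}
Let $n\to\infty$ and $d/n\to\infty$, let $\Delta$ depend on $n$, and fix $\epsilon\in(0,1)$.
\begin{itemize}
\item[\rm(i)] If $\Delta\le(1-\epsilon)\sqrt{2\log(d/n)}$, the minimax risk of outlyingness rules tends to $1/2$.
\item[\rm(ii)] If $\Delta\ge(1+\epsilon)\sqrt{2\log(d/n)}$, it tends to $0$.
\item[\rm(iii)] If $n\Delta^2/\log d\to\infty$, a classifier that uses both samples jointly has worst-case excess risk tending to $0$.
\end{itemize}
\end{thm}

For fixed $\Delta$, outlyingness rules thus need $n$ of order at least $d$, whereas $n\gg\log d$ suffices in general. No weight function computed within a class can close this gap. The threshold is the familiar one for detecting a single shifted coordinate (see Donoho and Jin (2004)), with $d/n$ in place of $d$.

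\subsection{Infinitely Many Scores}

Now let all scores be informative. For $\beta>0$, let $\Theta^\beta(\kappa)$ consist of means $\mu_0,\mu_1\in\ell^2$ and covariance operators $\kappa^{-1/2}I\preceq\Sigma\preceq\kappa^{1/2}I$ such that the discriminant direction $w=\Sigma^{-1}\delta$ satisfies $\sum_jj^{2\beta}w_j^2\le1$.

\begin{thm}{\rm(\textbf{Slower Rates in Infinite Dimensions}):}
There are $c,C>0$, depending on $\beta$ and $\kappa$, such that every outlyingness rule satisfies
$$\sup_{\theta\in\Theta^\beta(\kappa)}\mathcal E(\hat C,\theta)\ge c\,n^{-\beta/2},$$
while Fisher's discriminant on the first $\lceil n^{1/(2\beta+1)}\rceil$ scores has excess risk at most $Cn^{-\beta/(2\beta+1)}$ on $\Theta^\beta(\kappa)$. For $\beta<1/2$, every outlyingness rule is therefore suboptimal by a power of $n$.
\end{thm}

The condition $\beta<1/2$ says that Fisher's discriminant uses more than $\sqrt n$ scores.

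\section{Discussion}

Our results are worst-case statements. They are compatible with the good performance of outlyingness classifiers on particular data sets and with their robustness. They show that efficiency requires the groups to share information before each curve is reduced to a few numbers. Pooling the covariance is one way to do this, and choosing the weight function from the difference between the groups is another. Methods that compute depths from the pooled sample, as in Paindaveine and Van Bever (2015), fall outside our definitions. So do separators whose complexity grows with $n$.

The lower bounds use an unknown common mean curve. For translation invariant rules, the risk does not depend on that curve, so the bounds also hold when $\mu_0=0$.

Some questions remain open. We have not found the exact risk when $n/d^2$ has a positive limit. For plot rules we have found the threshold $d^2$, but not the rate beyond it. We do not know whether the lower bound of Theorem 4 is sharp for $\beta<1/2$, or whether there is a gap for $\beta\ge1/2$.

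\section*{Supplementary Material}

In the lower bounds, we average the risk over priors that do not depend on $\omega$, and the estimates are uniform over the scores. We may therefore fix $\omega$ and drop it from the notation. Suprema over Borel-parametrized families of events are universally measurable, which suffices for all integrals below. We write $\varphi_\Sigma$ for the $N(0,\Sigma)$ density and $\E(Z;G)$ for $\E(Z\ind_G)$.

\subsection*{S1. Proof of Lemma 1}

(i) The score $S(\zeta)$ is a polynomial of degree at most two in Gaussian variables. By hypercontractivity (Janson (1997, Theorem 5.10)), $\{\E S(\zeta)^4\}^{1/4}\le3\sqrt n\|\zeta\|$.

Let $U$ be the randomized probability integral transform of $O$. It is uniform on $[0,1]$, and every event in $\mathcal A$ agrees almost surely with some event $\{U<t\}$. For an interval $J$, define the direction $b_J$ by $\langle b_J,\zeta\rangle=\E\{S(\zeta);U\in J\}$. H\"older's inequality gives $\|b_J\|\le3\sqrt n|J|^{3/4}$.

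Every interval $[0,t)$ with $t<1$ is a disjoint union of dyadic intervals, with at most one from each generation $l\ge1$. Also, $b_{[0,1)}=0$. If $\mathcal D_l$ denotes the $l$th generation, then
$$g_{\mathcal A}(\mu,\Sigma;\xi)\le\sum_{l\ge1}\Big(\sum_{J\in\mathcal D_l}\langle b_J,\xi\rangle^2\Big)^{1/2}.$$
By Minkowski's inequality, the $L^2$ norm of the right side is at most
$$\sum_{l\ge1}\left(2^l\cdot9n\sigma^2\,2^{-3l/2}\right)^{1/2}=\frac{3\sigma\sqrt n}{2^{1/4}-1}\le16\,\sigma\sqrt n .$$

(ii) Let $Z\sim N(0,I_m)$. The process $A\mapsto\E_T\{\ind_AS(LZ)\}$, indexed by $\mathcal A\cup\{\emptyset\}$, is Gaussian. By the Cauchy--Schwarz inequality, its increments have standard deviation at most $b\sqrt n\,\|\ind_A-\ind_{A'}\|_{L^2}$. The $L^2$ covering numbers of the index set are at most $(2/\epsilon)^{CV}$. Dudley's entropy integral then gives $\E g_{\mathcal A}(\mu,\Sigma;LZ)\le Cb\sqrt{nV}$; see Vershynin (2018, Chapter 8) for both facts. Finally, $g_{\mathcal A}$ is homogeneous in the direction, $|Z|$ is independent of $Z/|Z|$, and $\E|Z|\ge\sqrt{m/2}$. \hfill$\square$

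\subsection*{S2. Proof of Theorem 1}

The lower bound follows from the next lemma, which also tracks the dependence on $\Delta$.

\begin{lem}
For $\kappa>1$ and $\Delta_0>0$ there is $c>0$ such that, for all $d\ge4$, $n\ge1$ and $0<\Delta\le\Delta_0$, every outlyingness rule satisfies $\sup_{\Theta_d(\kappa,\Delta)}\mathcal E\ge c\,\Delta\min(1,d^2/n)$.
\end{lem}

\noindent\emph{Proof.} Constants depend only on $\kappa$ and $\Delta_0$.

\emph{Step 1: the prior.} Let $m=\lfloor d/2\rfloor$. If $d$ is odd, make the last coordinate independent standard normal noise and absorb it into $\omega$. Write $x=(y,w)\in\R^m\times\R^m$. In class $k$, let
$$y\sim N(0,I),\qquad w\mid y\sim N(\nu_k+By,I),\qquad \nu_0=\nu-\Delta e/2,\quad\nu_1=\nu+\Delta e/2,$$
where $|e|=1$. The common covariance is $KK\T$ with $K=\left(\begin{smallmatrix}I&0\\B&I\end{smallmatrix}\right)$, and $\Delta_\theta=\Delta$. Both $K$ and $K^{-1}$ have operator norm at most $1+\|B\|$. Hence $\theta\in\Theta_d(\kappa,\Delta)$ whenever $\|B\|\le\eta:=\kappa^{1/4}-1$.

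Let $W=(e,\nu,B,y,z)$ have independent components. Take $e$ uniform on the unit sphere, $\nu,y,z\sim N(0,I_m)$, and the entries of $B$ independent $N(0,\sigma^2/m)$ with $\sigma=\eta/16$. Put $w=\nu+By+z$ and $t=z\T e$. At $x=(y,w)$, the class-1 density minus the class-0 density equals
$$2e^{-\Delta^2/8}\sinh(\Delta t/2)\,\varphi_I(y)\varphi_I(z).$$
Let $p(W)$ be the probability, over the training samples, that the rule assigns $x$ to class 1. Put ${\rm err}(W)=1-p(W)$ if $t>0$ and ${\rm err}(W)=p(W)$ otherwise. Since the excess risk is nonnegative,
\begin{equation}\label{excess}
\sup_{\Theta_d(\kappa,\Delta)}\mathcal E\ge e^{-\Delta^2/8}\,\E\{\sinh(\Delta|t|/2)\,{\rm err}(W);\|B\|\le\eta\}.
\end{equation}

\emph{Step 2: reversing the Bayes decision.} Define $W^s$ by replacing $(B,z)$ with
$$(B+s\,ey\T/|y|^2,\ z-se).$$
This leaves $x$, $\nu_0$ and $\nu_1$ unchanged, replaces $t$ by $t-s$, and preserves Lebesgue measure in $(B,z)$. Put $\chi=\sqrt m\,e\T By/(\sigma|y|)$, which is standard normal given $(e,y)$. For $0<\epsilon\le1$, let $G$ be the event
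$$\epsilon\le t\le2\epsilon,\quad|z-te|^2\ge\frac m4,\quad|y|^2\ge\frac m4,\quad|\nu\T e|\le1,\quad|\chi|\le2,\quad\|B\|\le\frac\eta2 .$$
Given $(e,y)$, the variables $t$, $z-te$, $\nu$ and $B$ are independent. Also, $\E\|B\|\le2\sigma$ gives $\P(\|B\|>\eta/2)\le1/4$. Thus $\P(G)\ge c_1\epsilon$ for an absolute constant $c_1>0$.

The density at $W^s$ divided by the density at $W$ is
$$\exp(st-s^2/2-a\chi-a^2/2),\qquad a=s\sqrt m/(\sigma|y|).$$
Let $G^s$ be the image of $G$. There is $\epsilon_0(\kappa)>0$ such that, for $\epsilon\le\epsilon_0$ and $0\le s\le3\epsilon$, this ratio lies in $[1/2,2]$ on $G$, and $\|B\|\le\eta$ on $G^s$.

\emph{Step 3: the rule does not notice.} For fixed $x$ and $T_{1-k}$, the decision is determined by whether $O_k(x,T_k)$ lies in a half-line. Let $g_k(W)$ be the sensitivity of these half-line events, at the parameter of class $k$, in the direction $\xi$ induced by $\dot B=ey\T/|y|^2$. This direction is linear in $e$. The score for $\dot B$ has variance $n\|\dot B\|_F^2$, so the linear map $e\mapsto\xi$ has norm $1/|y|$. Changing the laws of $T_0$ and $T_1$ in turn and using (\ref{path}), we obtain
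\begin{equation}\label{move}
\E\{|p(W^{3\epsilon})-p(W)|;G\}\le2\sum_{k=0}^1\int_0^{3\epsilon}\E\{g_k(W);G^s\}\,{\rm d}s .
\end{equation}

Fix $k$, and put $z_k=w-\nu_k-By=z\pm\Delta e/2$. Let $\P_k$ be the law under which $(e,\nu_k,B,y,z_k)$ has the distribution originally given to $(e,\nu,B,y,z)$. On $G^s$ we have $|\nu\T e|\le1$ and $|t|\le2$, so
$$\frac{{\rm d}\P}{{\rm d}\P_k}=\frac{\varphi_I(\nu)\varphi_I(z)}{\varphi_I(\nu_k)\varphi_I(z_k)}\le C.$$
Moreover, $G^s$ is contained in
$$H_k=\{|z_k\T e\mp\Delta/2|\le2\epsilon,\ |z_k|^2\ge m/4,\ |y|^2\ge m/4\},$$
and $\P_k(H_k)\le2\epsilon$.

Under $\P_k$, condition on $(\nu_k,B,y,z_k,z_k\T e)$. This fixes $x$, the parameter of class $k$, and the indicator of $H_k$. The component of $e$ orthogonal to $z_k$ remains uniform on a sphere. On $H_k$, the conditional second moment matrix of $e$ is therefore at most
$$\max\{(z_k\T e)^2/|z_k|^2,\ 1/(m-1)\}\,I\preceq(C/m)I .$$
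Since $1/|y|^2\le4/m$, Lemma 1(i) bounds the conditional mean of $g_k$ by $C\sqrt n/m$. Hence (\ref{move}) is at most $C_1\epsilon^2\sqrt n/m$.

\emph{Step 4: conclusion.} Choose $\epsilon=\min\{\epsilon_0,c_1m/(2C_1\sqrt n)\}$. On $G$, we have $t\ge\epsilon$ at $W$ and $t\le-\epsilon$ at $W^{3\epsilon}$. Thus
$$\E\{{\rm err}(W)+{\rm err}(W^{3\epsilon});G\}\ge\P(G)-C_1\epsilon^2\sqrt n/m\ge c_1\epsilon/2 .$$
The sets $G$ and $G^{3\epsilon}$ are disjoint. Changing variables in the second term gives
$$\E\{{\rm err}(W);|t|\ge\epsilon,\|B\|\le\eta\}\ge c_1\epsilon/4.$$
By (\ref{excess}), the worst-case excess risk is at least $e^{-\Delta_0^2/8}c_1\Delta\epsilon^2/8$. \hfill$\square$

\medskip
\noindent\emph{Upper bounds.} Both rules are affine invariant, so take $\Sigma=I$. Let $\nu=(\mu_0+\mu_1)/2$, and let $\Lambda=\delta\T(x-\nu)$ be the log-likelihood ratio. The rule $\ind\{\hat\Lambda>0\}$ has excess risk at most
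\begin{equation}\label{plug}
\E\{|\tanh(\Lambda/2)|;\ |\hat\Lambda-\Lambda|\ge|\Lambda|\}.
\end{equation}
Suppose that
\begin{equation}\label{four}
\E\{(\hat\Lambda-\Lambda)^4\mid\Lambda\}\le\epsilon^4(1+\Lambda^8).
\end{equation}
For $\Delta\le\Delta_\theta\le2\Delta$, the variable $\Lambda$ has a bounded density and Gaussian tails. By Markov's inequality, (\ref{plug}) is then at most $\E[|\Lambda|\min\{1,\epsilon^4(\Lambda^{-4}+\Lambda^4)\}]\le C\epsilon^2$.

For the Mahalanobis rule, we may assume $n\ge d^2$. Let $O_k=(x-\bar x_k)\T\hat\Sigma_k^{-1}(x-\bar x_k)$, with $\hat\Sigma_k$ the unbiased sample covariance, and $\hat\Lambda=(O_0-O_1)/2$. Given $x$, the variable $O_k$ has the law of $|x-\bar x_k|^2(n-1)/\chi^2_{n-d}$ with independent factors (Muirhead (1982, Theorem 3.2.12)). The conditional $L^4$ norm of $O_k-|x-\mu_k|^2$ is thus at most $C(|x-\mu_k|^2+d)/\sqrt n$. Given $\Lambda$, the component of $x-\mu_k$ orthogonal to $\delta$ is standard normal. So (\ref{four}) holds with $\epsilon=Cd/\sqrt n$.

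For Fisher's rule, we may assume $n\ge d$. Let $\hat\Sigma$ be the pooled covariance, $\hat\delta=\bar x_1-\bar x_0$ and $\hat\nu=(\bar x_0+\bar x_1)/2$. Then
$$\hat\Lambda-\Lambda=b\T(x-\nu)+b_0,\qquad b=\hat\Sigma^{-1}\hat\delta-\delta,\qquad b_0=\hat\delta\T\hat\Sigma^{-1}(\nu-\hat\nu).$$
We have $\E\|\hat\Sigma-I\|^2\le Cd/n$, so $F=\{\|\hat\Sigma-I\|\le1/2\}$ fails with probability at most $Cd/n$. On $F$, $|b|\le2|\hat\delta-\delta|+2\Delta_\theta\|\hat\Sigma-I\|$. Since $\hat\nu$ is independent of $(\hat\delta,\hat\Sigma)$,
\begin{equation}\label{lda}
\E(|b|^2+b_0^2;F)\le C(1+\Delta_\theta^2)\,d/n .
\end{equation}
Given the training data, (\ref{four}) holds with $\epsilon=C(|b|+|b_0|)$. Averaging gives an excess risk of at most $Cd/n$. \hfill$\square$

\subsection*{S3. Proof of Theorem 2}

We use two standard facts. A projection of a semialgebraic set is semialgebraic (Tarski--Seidenberg). The sections of a fixed semialgebraic set, obtained by fixing a given group of coordinates, form a family of finite VC dimension (Laskowski (1992)).

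\emph{Step 1: the prior.} Put $\bar\kappa=(\kappa^{1/2}+\kappa^{-1/2})/2$. Let $\Sigma=\Gamma D\Gamma\T$, where $\Gamma$ is Haar distributed on the orthogonal group, and $D$ is diagonal with $\lfloor d/2\rfloor$ entries $\kappa^{1/2}$ and the others $\kappa^{-1/2}$. Both $\tr(\Sigma)/d$ and $\tr(\Sigma^{-1})/d$ tend to $\bar\kappa$.

Fix $\Delta'\in(\Delta,2\Delta)$ and put $\rho=\Delta'/\sqrt{\bar\kappa}$. Independently of $\Sigma$ and of each other, let $\delta$ be uniform on the sphere of radius $\rho$ and $\nu\sim N(0,I)$. Set $\mu_0=\nu-\delta/2$ and $\mu_1=\nu+\delta/2$. Both $\delta\T\Sigma\delta$ and $\delta\T\Sigma^{-1}\delta$ tend to $\rho^2\bar\kappa=\Delta'^2$ in probability, so $\P\{\theta\in\Theta_d(\kappa,\Delta)\}\to1$.

It suffices to show that the prior probability of correct classification is at most $\Phi\{\Delta'/(2\bar\kappa)\}+o(1)$, uniformly over plot rules of type $\mathcal S$. The lower bound then follows by letting $\Delta'\downarrow\Delta$, because $1/(2\bar\kappa)=\sqrt\kappa/(1+\kappa)$.

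\emph{Step 2: reduction to a claim about one label.} Fix $N$. Given $\theta$, draw independent test pairs $(x_j,Y_j)$, $j=1,\dots,N$, independently of the training samples. Let $\mathbf O\in\R^{2qN}$ collect all the scores $O_k(x_j,T_k)$. Define $\pi_j$ by
$$\log\frac{\pi_j}{1-\pi_j}=\frac{|x_j-\mu_0|^2-|x_j-\mu_1|^2}{2\bar\kappa}.$$
Given $Y_j=1$ or $0$, the right side converges in law to $N(\pm\tau^2/2,\tau^2)$, with $\tau=\rho/\sqrt{\bar\kappa}=\Delta'/\bar\kappa$. These are the laws of the log-likelihood ratio for two Gaussian classes with separation $\tau$. Therefore
\begin{equation}\label{euclid}
\E\max(\pi_j,1-\pi_j)\to\Phi(\tau/2).
\end{equation}

\noindent\textbf{Claim.} \emph{Fix $i\le N$ and a semialgebraic set $\mathcal B\subset\R^{2qN}$. Uniformly over the scores, and over functions $h$ of $(\mu_0,\mu_1,x_1,\dots,x_N,(Y_j)_{j\ne i})$ with $|h|\le1$,}
$$\E\left[h\,\ind\{\mathbf O\in\mathcal B\}(Y_i-\pi_i)\right]\to0 .$$

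We first deduce the lower bound from the claim. For $y\in\{0,1\}^N$, let $F(\mathbf O,y)$ be the largest fraction of the labels $y$ that the rule reproduces as its parameter $\gamma$ ranges over $\R^r$. Since $\hat\gamma$ does not depend on the test pairs, the probability of correct classification is at most $\E F(\mathbf O,Y)$, where $Y=(Y_1,\dots,Y_N)$. By Tarski--Seidenberg, $F(\cdot,y)$ is an average of $N$ indicators of semialgebraic sets.

Given all the variables so far, draw independent labels $Y_j'$ with $\P(Y_j'=1)=\pi_j$. Replace $Y_j$ by $Y_j'$ in $F$, one index at a time. At the $i$th replacement, average over $Y_1',\dots,Y_i'$ and expand over the values of $Y_{i+1},\dots,Y_N$. The change in expectation is then a sum of terms of the form in the claim, whose number depends only on $N$. Hence $\E F(\mathbf O,Y)=\E F(\mathbf O,Y')+o(1)$.

Given $\mathbf O$, the rule produces at most $(N+1)^{V}$ label patterns as $\gamma$ varies, by Sauer's lemma, where $V$ depends only on $\mathcal S$. Given $\mathbf O$ and the $\pi_j$, Hoeffding's inequality applies to each pattern, and so
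$$\E F(\mathbf O,Y')\le\E\max(\pi_1,1-\pi_1)+\sqrt{V\log(N+1)/(2N)} .$$
Use (\ref{euclid}), let $d\to\infty$, and then let $N\to\infty$. Steps 3--5 prove the claim.

\emph{Step 3: a small rotation.} Let $W=(\mu_0,\mu_1,\Sigma,x_1,\dots,x_N,Y_1,\dots,Y_N)$. As base measure, take the product of the laws of $\delta$ and $\Sigma$, Lebesgue measure in $\nu$ and the $x_j$, and the uniform law of the labels. The density of $W$ is
$$f(W)=\varphi_I(\nu)\prod_j\varphi_\Sigma(x_j-\mu_{Y_j}).$$
Put $p(W)=\P(\mathbf O\in\mathcal B\mid W)$. It does not depend on the labels, and it may replace the indicator in the claim.

For $k=0,1$, let $a_k=x_i-\mu_k$ and $u_k=a_k/|a_k|$. Let $v_k$ be the unit vector along $-\{\delta-(\delta\T u_k)u_k\}$, and let $\alpha$ be the angle between $a_0$ and $a_1$. Since $a_1=a_0-\delta$, the pairs $(u_0,v_0)$ and $(u_1,v_1)$ are orthonormal bases of the same plane with the same orientation. Therefore
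$$A:=v_0u_0\T-u_0v_0\T=v_1u_1\T-u_1v_1\T,$$
and the rotations $Q_s=\exp(s\alpha A)$ satisfy $Q_1u_0=u_1$. Let $W^s$ be $W$ with $\Sigma$ replaced by $\Sigma^s=Q_s\Sigma Q_s\T$. Because $Q_s$ does not involve $\Sigma$, the map $W\mapsto W^s$ preserves $A$ and the base measure.

Given $\theta$ and $Y_i$, the vector $a_k$ is an $N(0,\Sigma)$ vector plus $0$ or $\pm\delta$. Hence $|a_k|^2/d\to\bar\kappa$ and $a_k\T\Sigma^{-1}a_k/d\to1$ in probability, while $\delta\T a_k$ and $\delta\T\Sigma^{-1}a_k$ are $O_P(1)$. It follows that
\begin{equation}\label{basic}
\alpha=O_P(d^{-1/2}),\qquad u_k\T\Sigma^{-1}u_k=1/\bar\kappa+o_P(1),\qquad v_k\T\Sigma^{-1}a_k=O_P(1).
\end{equation}

For a vector $b$, put $\ell_s(b)=\log\varphi_{\Sigma^s}(b)-\log\varphi_\Sigma(b)$ and $b'=Q_s\T b-b$. Then
$$\ell_s(b)=-b'^{\rm T}\Sigma^{-1}b-\tfrac12b'^{\rm T}\Sigma^{-1}b'.$$
Let $\Pi$ be the projection onto the plane of rotation. The vector $b'$ lies in this plane, and $|b'|\le\alpha|\Pi b|$. If $b=x_j-\mu_k$ with $j\ne i$, then $|\Pi b|$ and $|\Pi\Sigma^{-1}b|$ are $O_P(1)$, because the plane is determined by $\theta$ and $x_i$. If $b=a_k$, then $b'=|a_k|\{(\cos s\alpha-1)u_k-(\sin s\alpha)v_k\}$, and so
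$$|\ell_s(a_k)|\le C\left(\alpha^2|a_k|^2+\alpha|a_k|\,|v_k\T\Sigma^{-1}a_k|\right).$$
By (\ref{basic}), for $k=0,1$,
\begin{equation}\label{ratio}
\sup_{0\le s\le1}|\ell_s(x_j-\mu_k)|=o_P(1)\quad(j\ne i),\qquad\sup_{0\le s\le1}|\ell_s(a_k)|=O_P(1).
\end{equation}

\emph{Step 4: the scores do not notice the rotation.} We show that
\begin{equation}\label{stable}
\E|p(W^1)-p(W)|\to0 .
\end{equation}
Given $x_1,\dots,x_N$, let $\mathcal A_k$ be the family of events concerning $T_k$ that arises from $\{\mathbf O\in\mathcal B\}$ by fixing arbitrary values for the scores of the other class. Its VC dimension is bounded in terms of $\mathcal B$ alone, and it does not depend on $\theta$. Put $g_k(W)=g_{\mathcal A_k}\{\mu_k,\Sigma;(0,A\Sigma-\Sigma A)\}$. Changing the laws of $T_0$ and $T_1$ in turn, (\ref{path}) gives
$$|p(W^1)-p(W)|\le\alpha\sum_{k=0}^1\int_0^1g_k(W^s)\,{\rm d}s .$$

Consider the probability density
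$$f_k(W)=\varphi_I(\mu_k)\prod_j\varphi_\Sigma(x_j-\mu_k).$$
Under $f_k$, the vector $\delta$ is independent of $(\mu_k,\Sigma,x_1,\dots,x_N)$. Given these variables, $v_k$ is therefore uniform on the unit sphere of $u_k^\perp$. The direction $(0,A\Sigma-\Sigma A)$ is a linear function of $v_k$, with operator norm at most $2\sqrt\kappa$. Lemma 1(ii) yields
$$\int g_kf_k\le C\sqrt{n/d},$$
where $C$ depends only on $\kappa$ and $\mathcal B$.

Under $f$, the quantity $\log f(W)-\log f_k(W)$ is $O_P(1)$. Indeed, it is a bounded linear combination of $\nu\T\delta$, of the variables $\delta\T\Sigma^{-1}(x_j-\mu_{Y_j})$, and of bounded terms. Also, $\log f_k(W^s)-\log f_k(W)=\sum_j\ell_s(x_j-\mu_k)$. By (\ref{basic}) and (\ref{ratio}), the event
$$G_M=\left\{\alpha\le M/\sqrt d,\ \ f(W)\le Mf_k(W^s)\text{ for all }s\in[0,1],\ k=0,1\right\}$$
satisfies $\lim_{M\to\infty}\limsup_d\P(G_M^c)=0$. This event does not involve the scores. Since $W\mapsto W^s$ preserves the base measure,
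$$\E\{|p(W^1)-p(W)|;G_M\}\le\frac{M^2}{\sqrt d}\sum_{k=0}^1\int g_kf_k\le CM^2\frac{\sqrt n}{d}\to0 .$$
As $0\le p\le1$, this proves (\ref{stable}).

\emph{Step 5: the rotation exchanges the label.} On $\{Y_i=0\}$, let $\widetilde W$ be $W^1$ with $Y_i$ replaced by 1. This map is a bijection onto $\{Y_i=1\}$. It preserves the base measure, $h$ and $\pi_i$. Thus
\begin{equation}\label{flip}
\E\{hp(W)(1-\pi_i);Y_i=1\}=\E\{hp(W^1)\pi_i\varrho;Y_i=0\},\qquad
\varrho=\frac{(1-\pi_i)f(\widetilde W)}{\pi_if(W)} .
\end{equation}
Because $Q_1\T a_1=|a_1|u_0$, we have $\varphi_{\Sigma^1}(a_1)=\varphi_\Sigma(|a_1|u_0)$. Therefore
$$\log\varrho=\tfrac12\left(|a_0|^2-|a_1|^2\right)\left(u_0\T\Sigma^{-1}u_0-1/\bar\kappa\right)+\sum_{j\ne i}\ell_1(x_j-\mu_{Y_j}).$$
Here $|a_0|^2-|a_1|^2=2\delta\T a_0-\rho^2=O_P(1)$. By (\ref{basic}) and (\ref{ratio}), $\varrho\to1$ in probability on $\{Y_i=0\}$.

The same change of variables, followed by the symmetry between the two classes, gives
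$$\E(\pi_i\varrho;Y_i=0)=\E(1-\pi_i;Y_i=1)=\E(\pi_i;Y_i=0).$$
Hence $\E(\pi_i|\varrho-1|;Y_i=0)=2\E\{\pi_i(1-\varrho)_+;Y_i=0\}\to0$. By (\ref{flip}),
$$\left|\E\{hp(W)(Y_i-\pi_i)\}\right|\le\E(\pi_i|\varrho-1|;Y_i=0)+\E|p(W^1)-p(W)|\to0 .$$
This proves the claim, and with it the lower bound.

\emph{Step 6: the Euclidean rule.} Let $d/n\to0$, and let $x$ come from class 0; the other class is symmetric. Uniformly over $\Theta_d(\kappa,\Delta)$,
$$|x-\bar x_1|^2-|x-\bar x_0|^2=|\delta|^2-2\delta\T(x-\mu_0)+O_P(\sqrt{d/n}).$$
Since $\delta\T\Sigma\delta$ is bounded below, the risk is $\Phi\{-|\delta|^2/(2\sqrt{\delta\T\Sigma\delta})\}+o(1)$. The Kantorovich inequality states that
$$(\delta\T\Sigma\delta)(\delta\T\Sigma^{-1}\delta)\le\frac{(1+\kappa)^2}{4\kappa}|\delta|^4 .$$
The risk is therefore at most $\Phi\{-\Delta\sqrt\kappa/(1+\kappa)\}+o(1)$, which matches the lower bound. \hfill$\square$

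\subsection*{S4. Proof of Theorem 3}

Let $J$ be uniform on $\{1,\dots,d\}$ and, independently, let $\mu_0\sim N(0,\tau^2I)$. Write $x=\mu_Y+Z$ with $Z\sim N(0,I)$. Given $(Y,J,Z)$, the law of $x$ is within total variation distance $|Y\delta+Z|/\tau$ of $N(0,\tau^2I)$. Letting $\tau\to\infty$, it suffices to bound the risk, uniformly in $x$, when $x$ is fixed, $(Y,J,Z)$ retain their laws, and $\mu_Y=x-Z$.

Let $p(\mu_0,\mu_1)$ be the probability that the rule assigns $x$ to class 1. The risk is
$$\tfrac12+\tfrac12\E\{p(x-Z,\,x-Z+\delta)-p(x-Z-\delta,\,x-Z)\}.$$
Compare both terms with $p(x-Z,x-Z)$. Each comparison changes the law of only one sample. By the symmetry of $Z$, each is bounded in mean by an expression $\E D$, where $D\le1$ is the largest change in the probability of a half-line event for $O_k$ when the mean moves from $x\pm Z$ to $x\pm(Z+\Delta e_J)$. The same sign is taken in both places.

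Let $G_j(z)$ be the sensitivity of these events at the mean $x\pm z$ in the direction $(e_j,0)$. Lemma 1(i), applied to a uniformly chosen coordinate direction, gives $\sum_jG_j(z)^2\le256n$ for every $z$. Put $b=t-\Delta\ge0$. By (\ref{path}),
$$\E D\le\Phi(-b)+\frac1d\sum_{j=1}^d\int_0^\Delta\E\{G_j(Z+se_j);Z_j\le b\}\,{\rm d}s .$$
A Gaussian change of measure and the Cauchy--Schwarz inequality give
$$\E\{G_j(Z+se_j);Z_j\le b\}=\E\{G_j(Z)e^{sZ_j-s^2/2};Z_j\le b+s\}\le e^{t^2/4}\{\E G_j(Z)^2\}^{1/2}.$$
Here we used $\E(e^{2sZ_j-s^2};Z_j\le b+s)\le e^{sb+s^2/2}\le e^{t^2/2}$. Averaging over $j$ yields $\E D\le\Phi(-b)+16\Delta e^{t^2/4}\sqrt{n/d}$, which proves (\ref{local}).

(i) Take $t=(1-\epsilon/2)\sqrt{2\log(d/n)}$ in (\ref{local}). A coin toss gives the matching upper bound.

(ii) Take $t=(1+\epsilon/2)\sqrt{2\log(d/n)}$ and $O_k=\sum_j(|x_j-\bar x_{kj}|-t)_+$, where $j$ now indexes coordinates. The terms of $O_1-O_0$ with $j\ne J$ are independent and centered. Apply the Gaussian Poincar\'e inequality to the sample means, conditionally on $x$. The sum of these terms has variance at most
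$$\frac{2d}{n}\,\P\{|N(0,1+1/n)|>t\}\le\frac{2d}{n}\exp\left\{-\frac{t^2}{2(1+1/n)}\right\}\to0 .$$
In coordinate $J$, the term for the true class is zero with probability tending to one. The term for the other class is at least $\Delta-t-O_P(1)$, which tends to infinity. So the risk tends to zero uniformly.

(iii) Let $\hat J$ maximize $|\bar x_{1j}-\bar x_{0j}|$, and assign $x$ to the class whose sample mean is nearer in coordinate $\hat J$. With probability at least $1-2d\,e^{-n\Delta^2/16}\to1$, every coordinate of $\bar x_1-\bar x_0-\delta$ is less than $\Delta/2$ in absolute value. Then $\hat J=J$ and the two sample means are correctly ordered. Their midpoint has error $O_P(n^{-1/2})$, so the excess risk tends to zero uniformly. \hfill$\square$

\subsection*{S5. Proof of Theorem 4}

For the lower bound, take $d=2\lceil\sqrt n\rceil+2$ and $\Delta=\kappa^{-1/4}d^{-\beta}/2$. Extend each $\theta\in\Theta_d(\kappa,\Delta)$ by independent standard normal scores. Then $w$ is supported on the first $d$ coordinates and $|w|\le\kappa^{1/4}\Delta_\theta\le d^{-\beta}$. The extended parameter therefore lies in $\Theta^\beta(\kappa)$. Lemma 2 gives an excess risk of at least $c\Delta\ge c'n^{-\beta/2}$.

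For the upper bound, take $d=\lceil n^{1/(2\beta+1)}\rceil$, and let $\Delta_d$ be the separation based on the first $d$ scores. Minimizing over vectors $v$ supported on these coordinates,
$$\Delta_\theta^2-\Delta_d^2=\min_v\,(w-v)\T\Sigma(w-v)\le\kappa^{1/2}d^{-2\beta}.$$
Since $\Delta_\theta-\Delta_d\le(\Delta_\theta^2-\Delta_d^2)^{1/2}$, truncation raises the Bayes risk by at most $Cd^{-\beta}$. In the truncated problem, $\Delta_d\le\kappa^{1/4}$, and (\ref{plug}) is at most $\E\min(1,|\hat\Lambda-\Lambda|)$. By (\ref{lda}), this is at most $C\sqrt{d/n}$. Both terms are of order $n^{-\beta/(2\beta+1)}$. \hfill$\square$

\section*{References}
\begingroup\small\parindent=0pt\parskip=2pt

Barnes, L. P., Han, Y. and \"Ozg\"ur, A. (2020). Lower bounds for learning distributions under communication constraints via Fisher information. \emph{J. Mach. Learn. Res.} 21.

Bickel, P. J. and Levina, E. (2004). Some theory for Fisher's linear discriminant function, `naive Bayes', and some alternatives when there are many more variables than observations. \emph{Bernoulli} 10, 989--1010.

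Chakraborty, A. and Chaudhuri, P. (2014). On data depth in infinite dimensional spaces. \emph{Ann. Inst. Statist. Math.} 66, 303--324.

Cuesta-Albertos, J. A., Febrero-Bande, M. and Oviedo de la Fuente, M. (2017). The DD$^G$-classifier in the functional setting. \emph{TEST} 26, 119--142.

Cuevas, A., Febrero, M. and Fraiman, R. (2007). Robust estimation and classification for functional data via projection-based depth notions. \emph{Comput. Statist.} 22, 481--496.

Dai, W. and Genton, M. G. (2018). An outlyingness matrix for multivariate functional data classification. \emph{Statist. Sinica} 28, 2435--2454. arXiv:1704.02568.

Delaigle, A. and Hall, P. (2012). Achieving near perfect classification for functional data. \emph{J. R. Stat. Soc. B} 74, 267--286.

Donoho, D. and Jin, J. (2004). Higher criticism for detecting sparse heterogeneous mixtures. \emph{Ann. Statist.} 32, 962--994.

Dutta, S., Ghosh, A. K. and Chaudhuri, P. (2011). Some intriguing properties of Tukey's half-space depth. \emph{Bernoulli} 17, 1420--1434.

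Ghosh, A. K. and Chaudhuri, P. (2005). On maximum depth and related classifiers. \emph{Scand. J. Statist.} 32, 327--350.

Goldberg, P. W. (2006). Some discriminant-based PAC algorithms. \emph{J. Mach. Learn. Res.} 7, 283--306.

Han, Y., \"Ozg\"ur, A. and Weissman, T. (2018). Geometric lower bounds for distributed parameter estimation under communication constraints. arXiv:1802.08417.

Hubert, M., Rousseeuw, P. and Segaert, P. (2017). Multivariate and functional classification using depth and distance. \emph{Adv. Data Anal. Classif.} 11, 445--466.

Janson, S. (1997). \emph{Gaussian Hilbert Spaces}. Cambridge University Press.

Lange, T., Mosler, K. and Mozharovskyi, P. (2014). Fast nonparametric classification based on data depth. \emph{Statist. Papers} 55, 49--69.

Laskowski, M. C. (1992). Vapnik--Chervonenkis classes of definable sets. \emph{J. London Math. Soc.} 45, 377--384.

Li, J., Cuesta-Albertos, J. A. and Liu, R. Y. (2012). DD-classifier: nonparametric classification procedure based on DD-plot. \emph{J. Amer. Statist. Assoc.} 107, 737--753.

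Long, P. M., Servedio, R. A. and Simon, H. U. (2007). Discriminative learning can succeed where generative learning fails. \emph{Inform. Process. Lett.} 103, 131--135.

L\'opez-Pintado, S. and Romo, J. (2006). Depth-based classification for functional data. \emph{DIMACS Ser. Discrete Math. Theoret. Comput. Sci.} 72, 103--119.

Marks, S. and Dunn, O. J. (1974). Discriminant functions when covariance matrices are unequal. \emph{J. Amer. Statist. Assoc.} 69, 555--559.

Muirhead, R. J. (1982). \emph{Aspects of Multivariate Statistical Theory}. Wiley.

Ng, A. Y. and Jordan, M. I. (2002). On discriminative vs.\ generative classifiers: a comparison of logistic regression and naive Bayes. \emph{Adv. Neural Inf. Process. Syst.} 14.

Paindaveine, D. and Van Bever, G. (2015). Nonparametrically consistent depth-based classifiers. \emph{Bernoulli} 21, 62--82.

Raudys, \v S. and Young, D. M. (2004). Results in statistical discriminant analysis: a review of the former Soviet Union literature. \emph{J. Multivariate Anal.} 89, 1--35.

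Sguera, C., Galeano, P. and Lillo, R. (2014). Spatial depth-based classification for functional data. \emph{TEST} 23, 725--750.

Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.

Yang, Q. and Cheng, G. (2018). Quadratic discriminant analysis under moderate dimension. arXiv:1808.10065.

Zheng, C., Achanta, R. and Benjamini, Y. (2018). Extrapolating expected accuracies for large multi-class problems. \emph{J. Mach. Learn. Res.} 19. arXiv:1712.09713.

\endgroup
\end{document}
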